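\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\title{Instability and galloping of viscous\\ detonations in Majda's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
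Numerical Evans function studies of viscous detonations in Majda's scalar combustion model have found stability in every case tested. They have been read as a negative answer to Majda's question whether the model reproduces galloping. Adapting an asymptotic Evans function method of Barker, Humpherys, and Zumbrun, we prove that the answer is positive. For Arrhenius kinetics, any heat release, and any species diffusivity, including zero, we find an explicit asymptotic range of reaction rates in which all detonation profiles are spectrally unstable at high activation energy. If the Lewis number exceeds one, all weak detonations are unstable in this limit. Further, for analytic flux and any strong detonation endstates, slowly reacting profiles are stable at small activation energy, and lose stability as it increases through a Hopf bifurcation to time-periodic waves. The main step is to compute the sign of a limiting Evans function at its branch point. No numerical computation is used.
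\end{abstract}

\section{Introduction}
In this paper we carry over to combustion the method used in \cite{BHZ} for magnetohydrodynamic shock layers, in order to decide whether viscous detonations of Majda's model \cite{M} can be unstable. Physical detonations often are, and develop the longitudinal pulsations known as galloping. For Majda's model, on the other hand, the analytical \cite{LYi,LYu,RV,LZ,JY,JYZ} and numerical \cite{BZ,HLyZ,HHLZ} results have pointed to stability. Humpherys, Lyng, and Zumbrun \cite{HLyZ} concluded from their computations that galloping does not occur, even at high activation energy, and that a question of Majda on this point has a negative answer. We prove that the same model, with the same kinetics, has both unstable and galloping detonations.

\subsection{Equations}
With the viscosity scaled to one, the model is
\begin{equation}\label{majda}
\left\{\begin{aligned}
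(u+y)_t+f(u)_x&=u_{xx}+\nu y_{xx},\\
y_t&=\nu y_{xx}-k\varphi(u)y.
\end{aligned}\right.
\end{equation}
Here $u$ is a lumped gas-dynamical variable, and $y=qz$, where $z$ is the mass fraction of reactant and $q>0$ the heat release. The reaction rate is $k>0$, and $\nu\ge0$ is the species diffusivity, or inverse Lewis number. Majda's original model is the case $\nu=0$. The flux is smooth with $f''>0$. The ignition function is of Arrhenius type, with activation energy $E>0$:
\begin{equation}\label{arr}
\varphi(u)=e^{-E/(u-u_i)}\quad\text{for }u>u_i,\qquad \varphi(u)=0\quad\text{for }u\le u_i .
\end{equation}

\subsection{Viscous detonation profiles}
Fix an unburned state $u_+$ and a speed $s$ with $0\le f'(u_+)<s$, and set
$$
g(u):=s(u-u_+)-f(u)+f(u_+).
$$
We assume that the concave function $g$ has a second zero $u_N>u_+$, the von Neumann state. It is maximal at the sonic state $u_\sharp$, and we assume $u_+<u_i<u_\sharp$. For $0<q\le q_{CJ}:=g(u_\sharp)/s$, let $u_w\le u_\sharp\le u_s$ be the roots of $g(u)=sq$.

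A \emph{profile} is a traveling wave $(\hat u,\hat y)(x-st)$ tending to $(u_+,q)$ at $+\infty$ and to $(u_-,0)$ at $-\infty$, with $u_->u_i$ and with derivatives tending to zero. Along a profile we write
$$
c:=f'(\hat u)-s,\qquad p:=k\varphi(\hat u),\qquad r:=p\hat y,\qquad R:=k\varphi'(\hat u)\hat y .
$$
The profile equations are
\begin{equation}\label{prof}
\hat u'=J-g(\hat u),\qquad J'=-r,\qquad \nu\hat y'+s\hat y=sq-J .
\end{equation}
Thus $g(u_-)=sq$. For $q<q_{CJ}$ the profile is \emph{strong} if $u_-=u_s$ and \emph{weak} if $u_-=u_w$. For $q=q_{CJ}$ it is a Chapman--Jouguet profile. Since $f$ is increasing on $[u_+,u_N]$,
\begin{equation}\label{lop}
u_--u_+-q=\frac{f(u_-)-f(u_+)}{s}>0 .
\end{equation}
Let $u^0$ be the inert shock profile, defined by $(u^0)'=-g(u^0)$ and $u^0(0)=u_i$. The following facts are classical in nature \cite{M,La}.

\begin{proposition}\label{profiles}
(i) Every profile has $0<\hat y\le q$, $\hat y'\ge0$, and $J(x)=\int_x^\infty r\in[0,sq)$. The derivative $\hat u'$ changes sign at most once, from positive to negative. After a translation, which we always make, $\hat u=u^0$ on $x\ge0$ and $u_i<\hat u\le u^0<u_N$ on $x<0$.

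(ii) If $u_w<u_1<u_s$ and $\hat u(x_1)\ge u_1$, then $\hat u\ge u_1$ on $x\le x_1$. In particular, weak profiles satisfy $\hat u\le u_w$.

(iii) Let $q<q_{CJ}$ and $\max\{u_i,u_w\}<u_2<u_N$. There is $\delta>0$, independent of $k$ and $E$, such that a strong profile exists whenever $k\varphi(u_2)\le\delta$.
\end{proposition}

\begin{proof} See Appendix \ref{s:exist}. \end{proof}

\subsection{Eigenvalue equations and Evans stability}
Linearizing \eqref{majda} about a profile in the moving frame gives
\begin{equation}\label{eval}
\left\{\begin{aligned}
\lambda u+(cu)'-u''&=Ru+py,\\
\lambda y-sy'-\nu y''&=-(Ru+py).
\end{aligned}\right.
\end{equation}
An \emph{eigenvalue} is a value $\lambda$ for which \eqref{eval} has a nontrivial $L^2$ solution. A profile is \emph{unstable} if it has an eigenvalue with $\Re\lambda>0$.

For strong profiles, eigenfunctions with $\Re\lambda\ge0$ decay exponentially; see Section \ref{s:evans}. We call a strong profile \emph{Evans stable} if none of these has zero mass $\int(u+y)$. The mass vanishes automatically for $\lambda\ne0$, while by \eqref{lop} it does not vanish for the translational mode $(\hat u',\hat y')$. This is the type of condition tested in \cite{HLyZ} and linked to nonlinear stability in \cite{LRTZ}.

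\subsection{Analytical results}
Throughout, $f,u_+,u_i,s,q,\nu$ are fixed, and constants may depend on them. The variable parameters are $k$ and $E$. We denote the reaction rate at the von Neumann state by
$$
K:=k\varphi(u_N).
$$

\subsubsection{The high activation energy limit}
Set $I_0:=\emptyset$, and for $\nu>0$ define
\begin{equation}\label{Inu}
I_\nu:=\Big\{u:\ g(u)\ge\frac{sq}{2}\big(1+\nu^{-1/2}\big)\Big\}.
\end{equation}
This is a compact, possibly empty, subinterval of $(u_+,u_N)$.

\begin{theorem}\label{instab}
Let $0<q\le q_{CJ}$, $\nu\ge0$, and $\eta>0$. There is $M\ge1$ such that a profile has a real eigenvalue $\lambda>0$ in each of the following cases.

(i) $E\ge M$, $EK\ge M$, and $k\varphi(u)\ne1$ for all $u$ with $\dist(u,I_\nu)<\eta$.

(ii) $E\ge M$, $\nu<1$, and the profile is weak.
\end{theorem}

\begin{proof} See Section \ref{s:high}. \end{proof}

In Majda's original model the last condition in (i) is void. For every $\nu$, the theorem applies on an exponentially wide range of rates.

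\begin{corollary}\label{range}
Let $q<q_{CJ}$ and $u_*\in(\max\{u_i,u_w\},u_N]\setminus I_\nu$, and take $k=e^{E/(u_*-u_i)}$. For all large $E$, strong profiles exist and all of them are unstable.
\end{corollary}

\begin{proof}
We have $k\varphi(u_*)=1$, $K\ge1$, and $k\varphi(u_2)\to0$ for $u_2<u_*$. Apply Proposition \ref{profiles}(iii) and Theorem \ref{instab}(i).
\end{proof}

\begin{example}
For $f=u^2/2$, $u_+=0$, $s=1$, we have $u_N=2$, $q_{CJ}=1/2$, and
$$I_\nu=\{u:\ (u-1)^2\le1-q(1+\nu^{-1/2})\}.$$
The normalization $k=e^{E/(2-u_i)}$ gives unstable strong detonations at large $E$ for every $q\in(0,1/2)$ and every $\nu\ge0$.
\end{example}

\subsubsection{Transition to galloping}
We next hold $K$ fixed and increase the activation energy.

\begin{theorem}\label{hopf}
Let $f$ be real analytic, $0<q<q_{CJ}$, and $\nu\ge0$. There are $E_0,M,K_0>0$ such that, for each $K\in(0,K_0]$, system \eqref{majda} with $k=K/\varphi(u_N)$ has a family of strong profiles depending analytically on $E\in[E_0,M/K]$. There is $E_*\in(E_0,M/K)$ with the following properties.

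(i) The profile is Evans stable for all but finitely many $E\in[E_0,E_*]$, and unstable for all $E>E_*$ close to $E_*$. At $E_*$ it has eigenvalues $\pm i\omega_*$ with $\omega_*>0$.

(ii) There are sequences $E_j\to E_*$ and $\omega_j\to\omega_*$, and solutions $(u_j,y_j)(x-st,t)$ of \eqref{majda} with $E=E_j$, that are $2\pi/\omega_j$-periodic and nonconstant in the second argument. They tend exponentially to $(u_+,q)$ and $(u_s,0)$ as $x-st\to\pm\infty$. As $j\to\infty$ they converge uniformly to the profile at $E_*$.
\end{theorem}

\begin{proof} See Section \ref{s:hopf}. \end{proof}

After rescaling $x$ and $t$ by $K$, the rate at the von Neumann state is one and the diffusion coefficients are $K$ and $\nu K$. Thus galloping occurs for all strong detonation endstates, at every Lewis number, and at every sufficiently small viscosity.

\subsection{Discussion and open problems}
Stability has been proved for strong detonations with small heat release by Liu and Ying \cite{LYi}, near the inviscid limit by Roquejoffre and Vila \cite{RV}, and for a class of weak detonations by Liu and Yu \cite{LYu}. The stability index of Lyng and Zumbrun \cite{LZ} is consistent with stability. For the inviscid model, see \cite{JY,JYZ,BZ}. Outside such regimes the main evidence has been the computations of \cite{HLyZ} for strong detonations and \cite{HHLZ} for weak ones. Pulsations have been observed numerically in other simplified models \cite{RT,KFR}. To our knowledge, Theorems \ref{instab} and \ref{hopf} are the first proofs of instability and of galloping for \eqref{majda}. They do not contradict results obtained with the kinetics held fixed, or computations at particular parameter values. They show that these cannot be extrapolated to large $E$.

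The strategy comes from \cite{BHZ}. There a singular limit produces a limiting Evans function with a square-root branch point at the origin. The function is renormalized so as to be continuous at that point, and eigenvalues are counted by a stability index, homotopy, and winding numbers. In \cite{BHZ} this supports stability. Here the limiting problem describes a thin reaction layer inside the viscous shock, and its index is negative outside $I_\nu$. We realize Evans functions as Fredholm determinants, as in \cite{GLM}, and use the exponential weights of \cite{Sa}.

The mechanism has precedents in flame theory. The limiting profile \eqref{linan} is that of Li\~n\'an's premixed flame regime \cite{Li}. Its ``fast-time'' instability at unit Lewis number was studied by Peters \cite{P} and by Stewart and Buckmaster \cite{SB}. Theorem \ref{instab}(ii) is a counterpart of the pulsating instability of flames with Lewis number above one; see \cite{MS} and, for rigorous results, \cite{T}. Bifurcation to galloping under assumed spectral conditions was proved for the reactive Navier--Stokes equations by Texier and Zumbrun \cite{TZ}. Since we do not show that the crossing eigenvalues are simple, we use instead the topological approach to Hopf bifurcation of \cite{AY,I}.

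Several questions remain open. The threshold $M$ is obtained by compactness and is not explicit. We do not decide stability when the root of $k\varphi(u)=1$ lies in $I_\nu$. Nor do we determine the direction of bifurcation or the stability of the periodic waves.

\section{The Evans function and its properties}\label{s:evans}
Fix a strong profile. Since $c(-\infty)>0>c(+\infty)$ and $p(-\infty)>0$, it converges exponentially to its endstates, and $|c'|+R\le C\sech\theta x$ for some $\theta>0$. The choices below can be made uniformly for a compact family of profiles with a uniform rate of convergence.

\subsection{Weighted spaces}
Let $L^2_\alpha$ and $H^1_\alpha$ be the Lebesgue and Sobolev spaces for the measure $m\,dx$, where $m=\cosh(2\alpha(x-x_0))$ and $x_0=-2-2\nu/s$. Take $\chi=C_\chi\sech\theta x\ge|c'|$, and set
$$
A_1(\lambda)u:=(\lambda+\chi)u+(cu)'-u'',\qquad A_2(\lambda)y:=(\lambda+p)y-sy'-\nu y''.
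$$

\begin{lemma}\label{coercive}
For $\alpha\in(0,\theta/2)$ small, and then $C_\chi$ large, there is $\delta>0$ such that $A_1$ and $A_2$ are invertible on $L^2_\alpha$ for $\Re\lambda\ge-\delta$, with
$$
(1+|\lambda|)^{1/2}\|A_1^{-1}\|_{L^2_\alpha\to H^1_\alpha}+\|A_2^{-1}\|_{L^2_\alpha\to L^2_\alpha}+\|A_2^{-1}\|_{H^1_\alpha\to H^1_\alpha}\le C .
$$
The same holds with $2\alpha$ in place of $\alpha$. For $\Re\lambda\ge0$ both operators are injective on $L^2$.
\end{lemma}

\begin{proof}
With $\mu:=\alpha\tanh(2\alpha(x-x_0))$, integration by parts gives
\begin{align*}
\Re\int m\bar uA_1u&=\int m|u'|^2+\int\big(\Re\lambda+\chi+\tfrac12c'-c\mu-2\alpha^2\big)m|u|^2,\\
\Re\int m\bar yA_2y&=\nu\int m|y'|^2+\int\big(\Re\lambda+p+s\mu-2\nu\alpha^2\big)m|y|^2 .
\end{align*}
At $\pm\infty$ we have $-c\mu\to\alpha|c(\pm\infty)|>2\alpha^2$, and on compact sets $\chi$ dominates. On $x\le-1$ the function $p$ is bounded below. On $x\ge-1$ we have $s\mu\ge(s+3\nu)\alpha^2$ for small $\alpha$. Hence both operators and their adjoints are coercive on $L^2_\alpha$. The operator $A_1$ is given by a sectorial form, which yields its decay in $\lambda$. The $H^1_\alpha$ bound for $A_2^{-1}$ follows by differentiating the equation. Injectivity on $L^2$ follows from the two identities with $\alpha=0$.
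\end{proof}

\subsection{Construction of the Evans function}
Fix a real $b\in C_c^\infty(\R)$ with $\int b=1$. For $u\in L^2_\alpha$ put $y[u]:=-A_2(\lambda)^{-1}Ru$ and
\begin{equation}\label{Tdef}
T(\lambda)u:=A_1(\lambda)^{-1}\Big(\chi u+Ru+py[u]-b\int(u+y[u])\Big).
\end{equation}
This operator maps $L^2_\alpha$ into $H^1_{2\alpha}$, whose embedding in $L^2_\alpha$ is Hilbert--Schmidt.

\begin{definition}
The Evans function is $D(\lambda):={\det}_2(I-T(\lambda))$, where ${\det}_2$ is the regularized Fredholm determinant \cite{Si}.
\end{definition}

\begin{proposition}\label{evprops}
$D$ is analytic on $\Re\lambda>-\delta$, is real for real $\lambda$, and tends to $1$ as $|\lambda|\to\infty$. For $\Re\lambda\ge0$, all $L^2$ solutions of \eqref{eval} lie in $L^2_{2\alpha}$, and $D(\lambda)=0$ if and only if there is a nontrivial one with zero mass.
\end{proposition}

\begin{proof}
The first assertions follow from Lemma \ref{coercive}. If $u=T(\lambda)u$, then $(u,y[u])$ solves \eqref{eval} with the extra term $-b\int(u+y)$ on the right of the first equation. Adding the equations and integrating gives $(\lambda+1)\int(u+y)=0$, so this term vanishes. Conversely, an $L^2$ solution satisfies $A_2y=-Ru$ and $A_1u=\chi u+Ru+py$. By Lemma \ref{coercive}, first $y$ and then $u$ lie in $L^2_{2\alpha}$. If the mass is zero, then $u=T(\lambda)u$.
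\end{proof}

\section{The high activation energy limit}\label{s:high}
Consider a sequence of profiles with $E=E_n\to\infty$. Assume either that $EK\to\infty$ and $k\varphi\ne1$ within distance $\eta$ of $I_\nu$, or that $\nu<1$ and the profiles are weak. To prove Theorem \ref{instab}, it suffices to find a positive eigenvalue along a subsequence. We pass to subsequences freely. The constants $C,a>0$ are independent of $n$.

\subsection{The limiting reaction layer}
Let $x_n<0$ be the largest point at which $J=\frac12\min\{g(\hat u),sq\}$, and set
$$
u_n:=\hat u(x_n),\quad J_n:=J(x_n),\quad \beta_n:=\frac{E}{(u_n-u_i)^2},\quad \ell:=\frac1{\beta_nJ_n},\quad \eps_n:=\frac{u_n-u_i}{E}.
$$
Then $G_n:=g(u_n)/J_n\in[2,C]$, $S_n:=sq/J_n\ge2$, and $\eps_n\to0$.

\begin{lemma}\label{thin}
The length $\ell$ tends to zero.
\end{lemma}

\begin{proof}
Otherwise $EJ_n\le C$ along a subsequence. Since $g(u)\ge a(u_N-u)$ on $[u_i,u_N]$, this gives $u_N-u_n\le C/E$, which is impossible for weak profiles. In the other case, $(u_N-\hat u)'\le g(\hat u)\le C(u_N-\hat u)$ yields $u_N-\hat u\le C/E$, hence $p\ge aK$, on $[x_n,x_n+2]$. Integrating $\nu\hat y'+s\hat y\ge sq/2$ over $[x_n,x_n+1]$ gives $\hat y(x_n+1)\ge a$. Thus $J_n\ge aK$ and $EK\le C$, a contradiction.
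\end{proof}

As functions of $X=(x-x_n)/\ell$, define
$$
\Theta_n:=\beta_n(\hat u-u_n),\quad \cJ_n:=J/J_n,\quad Z_n:=\beta_n\hat y,\quad P_n:=\ell^2p,\quad \rho_n:=P_nZ_n,\quad \tilde\rho_n:=\ell^2R .
$$
By \eqref{prof} and \eqref{arr},
\begin{gather}
\Theta_n'=\cJ_n-g(\hat u)/J_n,\qquad \cJ_n'=-\rho_n,\qquad \nu Z_n'+s\ell Z_n=S_n-\cJ_n,\label{scaled}\\
P_n=P_n(0)\exp\frac{\Theta_n}{1+\eps_n\Theta_n},\qquad \tilde\rho_n=\frac{\rho_n}{(1+\eps_n\Theta_n)^2}.\label{Pn}
\end{gather}
Here \eqref{Pn} holds where $\hat u>u_i$; elsewhere $P_n=\tilde\rho_n=0$. We also have $\Theta_n(0)=0$, $\cJ_n(0)=1$, and $|g(\hat u)/J_n-G_n|\le C\ell|\Theta_n|$. By concavity of $g$,
\begin{equation}\label{conc}
g/J_n\ge a\ \text{ on }[u_i,u_n],\qquad g/J_n\le C\ \text{ on }[u_n,u_N].
\end{equation}

\begin{proposition}\label{layer}
Along a subsequence, $\tilde\rho_n$ converges boundedly and pointwise to a function $\rho\ge0$ with $\int_0^\infty\rho=1$, and
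\begin{equation}\label{tight}
\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{|X|\ge L}\tilde\rho_n(X)=0 .
\end{equation}
Moreover $P_n\to P$ locally uniformly, and one of the following holds.

(A) $P\equiv0$.

(B) $\nu>0$, $P=P(0)e^\Theta>0$, and $\rho=PZ$ decays exponentially at $\pm\infty$. Here $Z,Z'>0$ and
\begin{equation}\label{linan}
\nu Z''=PZ,\qquad \Theta'+\nu Z'=h:=S-G,\qquad Z'(-\infty)=0,\quad \nu Z'(+\infty)=S,
\end{equation}
with constants $G,S\ge2$ satisfying
\begin{equation}\label{Delta}
\Delta:=\tfrac12S(1+\nu^{-1/2})-G>0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{1. Bounds for $X\ge0$.} Here $S_n/2\le S_n-\cJ_n\le S_n$. Since $Z_n$ is nondecreasing, the last equation of \eqref{scaled} gives
\begin{equation}\label{Zbd}
(\nu+s\ell)Z_n(1)\ge S_n/2,\qquad Z_n(X)\le C(1+X)Z_n(1).
\end{equation}
For the second bound, use $Z_n'\le S_n/\nu$ if $\nu>0$, and $s\ell Z_n\le S_n$ if $\nu=0$. As $\Theta_n$ is bounded on $[0,2]$, we have $1\ge\int_1^2\rho_n\ge aP_n(0)Z_n(1)$.

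By the choice of $x_n$ and \eqref{conc}, $\Theta_n'\le-a$ as long as $\hat u>u_i$. There $t:=-\Theta_n/(1+\eps_n\Theta_n)\ge aX$, and $(1+\eps_n\Theta_n)^{-1}=1+\eps_nt$. So \eqref{Pn} and \eqref{Zbd} give, with a smaller $a$,
\begin{equation}\label{right}
\rho_n\le\tilde\rho_n\le CP_n(0)Z_n(1)e^{-aX}\qquad(X\ge0).
\end{equation}
Since $\int_0^\infty\rho_n=1$, it follows that $a\le P_n(0)Z_n(1)\le C$.

\emph{2. Bounds for $X\le0$.} Let $X_n\in[-\infty,0)$ be the point at which $\Theta_n$ is maximal. On $[X_n,0]$ we have $\Theta_n\ge0\ge\Theta_n'$. Hence $\tilde\rho_n\le\rho_n$ there, and \eqref{conc} gives $\cJ_n\le C$ and $\Theta_n'\ge-C$. On $X\le X_n$ the functions $P_n$, $\rho_n$, $\tilde\rho_n$ are nondecreasing, because $\varphi$ and $\varphi'$ increase on $[u_i,u_N]$ for large $E$. Thus $(\log P_n)'\ge-C$ on $X\le1$, and
\begin{equation}\label{harnack}
\rho_n(X)\le C\int_X^{X+1}\rho_n\qquad(X\le0).
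\end{equation}
It follows that $\rho_n$ and $\tilde\rho_n$ are uniformly bounded on $\R$.

We may therefore assume that $G_n\to G$, that $\cJ_n\to\cJ$ and $\Theta_n\to\Theta$ locally uniformly, and, by Helly's theorem, that $Z_n/Z_n(1)\to\zeta$ pointwise. Then $\Theta'=\cJ-G$ is nonincreasing. Both $\rho_n$ and $\tilde\rho_n$ converge to a positive multiple $\rho$ of $e^\Theta\zeta$. By \eqref{right}, $\int_0^\infty\rho=1$.

\emph{3. Proof of \eqref{tight}.} Only $X\to-\infty$ remains. Suppose first that $\Theta'>0$ somewhere. Then $X_n$ is bounded and $\rho(-\infty)=0$, so \eqref{tight} follows from monotonicity of $\tilde\rho_n$ on $X\le X_n$.

Suppose instead that $\Theta'\le0$ everywhere. Then $\cJ\le G$, so $\rho$ is integrable. Since $\Theta\ge0$ on $X\le0$, we get $\zeta(-\infty)=0$. This forces $(\nu+s\ell)Z_n(1)\le CS_n$. Indeed, this is immediate if $\nu=0$. If $\nu>0$, use $Z_n(1)-Z_n(X)\le(1-X)S_n/\nu$ at a point where $\zeta(X)<1/2$. Integrating the last equation of \eqref{scaled} over $[X-1,X]$ now gives
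$$
\int_{-\infty}^{X-1}\rho_n=S_n-\cJ_n(X-1)\le(\nu+s\ell)Z_n(X)\le CS_n\frac{Z_n(X)}{Z_n(1)}.
$$
Taking $C\zeta(X)<1/2$ shows that $S_n$ is bounded. Then \eqref{harnack} gives $\limsup_n\sup_{(-\infty,X-2]}\rho_n\le C\zeta(X)$. The same bound holds for $\tilde\rho_n$, since it is at most $\rho_n$ on $[X_n,0]$, is nondecreasing on $X\le X_n$, and has the same pointwise limit.

\emph{4. The alternative.} If $Z_n(1)\to\infty$, then $P_n(0)\to0$ and (A) holds. Otherwise \eqref{Zbd} shows that $\nu>0$, and we may assume $S_n\to S$, $Z_n\to Z\not\equiv0$, and $P_n(0)\to P(0)>0$. In the limit $\nu Z'=S-\cJ$ and $\nu Z''=PZ$. Since $Z$ is nonnegative, nondecreasing, and convex, we obtain $Z,Z'>0$ and \eqref{linan}.

Exponential decay of $\rho$ at $-\infty$ is seen as follows. If $h>0$, then $P$ decays exponentially. If $h=0$, then $P$ has a positive limit and $Z$ decays exponentially. If $h<0$, then $P$ grows exponentially and $Z$ decays faster than any exponential.

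Finally, $G/S=\lim g(u_n)/sq$. For weak profiles this is at most $1$, so \eqref{Delta} holds when $\nu<1$. In the other case, $k\varphi(u_n)=P_n(0)\beta_n^2J_n^2$ gives
$$\log k=\eps_n^{-1}+2\log\beta_n+O(1),\qquad 1\le\beta_n\le\eps_n^{-2}.$$
Hence $\eps_n\log k\to1$, and the root $u_i+E/\log k$ of $k\varphi=1$ is $u_n+o(1)$. Thus $\lim u_n\notin I_\nu$, which is \eqref{Delta}.
\end{proof}

\subsection{The limiting eigenvalue problem}
Put $\lambda=\Lambda/\ell^2$ with $\Lambda>0$, and write $\partial=d/dX$,
$$\cR:=(\Lambda-\partial^2)^{-1},\qquad N_n:=\Lambda-s\ell\partial-\nu\partial^2 .$$
The second equation of \eqref{eval} gives $y=-(N_n+P_n)^{-1}\tilde\rho_nu$. The sum of the two equations reads $(\Lambda-\partial^2+\ell\partial c)u=-N_ny$. So \eqref{eval} is equivalent to $u=T_n(\Lambda)u$ in $L^2(\R)$, where
$$
T_n(\Lambda):=(\Lambda-\partial^2+\ell\partial c)^{-1}N_n(N_n+P_n)^{-1}\tilde\rho_n .
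$$
Its formal limit is
$$
T^0(\Lambda):=\big(\nu+(1-\nu)\Lambda\cR\big)(\Lambda-\nu\partial^2+P)^{-1}\rho .
$$

\begin{lemma}\label{conv}
For $\Lambda$ in a compact subset of $(0,\infty)$ and $n$ large, $T_n(\Lambda)$ is compact and norm continuous in $\Lambda$. For each $\Lambda>0$, $T_n(\Lambda)\to T^0(\Lambda)$ in norm.
\end{lemma}

\begin{proof}
The first two factors of $T_n$ combine to
$$(I+\ell\cR\partial c)^{-1}\big(\nu+(1-\nu)\Lambda\cR-s\ell\cR\partial\big),$$
which converges in norm to $\nu+(1-\nu)\Lambda\cR$. Continuity in $\Lambda$ is clear.

Let $U_n\rightharpoonup U$ in $L^2$. By Proposition \ref{layer}, $F_n:=\tilde\rho_nU_n\rightharpoonup\rho U$, and $F_n$ is tight, meaning that its $L^2$ tails are uniformly small. Set $Y_n:=(N_n+P_n)^{-1}F_n$. Testing with $\xi^2\bar Y_n$, for a bounded Lipschitz function $\xi$, gives
$$
\Lambda\|\xi Y_n\|^2+\nu\|(\xi Y_n)'\|^2\le\|\xi F_n\|\,\|\xi Y_n\|+\int\big(\nu\xi'^2+s\ell|\xi\xi'|\big)|Y_n|^2 .
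$$
Thus $Y_n$ is bounded and tight in $L^2$, and bounded in $H^1$ if $\nu>0$. It converges weakly to the unique $L^2$ solution $Y$ of $(\Lambda-\nu\partial^2+P)Y=\rho U$. By Rellich's theorem and tightness, $\nu Y_n\to\nu Y$ and $\cR Y_n\to\cR Y$ strongly. So $T_nU_n\to T^0U$ strongly. The same argument with fixed coefficients shows that $T_n$ and $T^0$ are compact. Together these facts imply norm convergence.
\end{proof}

\subsection{The limiting Evans function}
In this subsection we assume (B), and write $\Lambda=\kappa^2$. Let $\Gamma_\kappa(X,X')>0$ be the kernel of $(\kappa^2-\nu\partial^2+P)^{-1}$. The nonzero eigenvalues of $T^0(\kappa^2)$ agree, with multiplicity, with those of the operator $B(\kappa)$ with kernel
$$
\sqrt{\rho(X)}\Big(\nu\Gamma_\kappa(X,X')+(1-\nu)\int\frac\kappa2e^{-\kappa|X-X''|}\Gamma_\kappa(X'',X')\,dX''\Big)\sqrt{\rho(X')}.
$$

\begin{definition}
The limiting Evans function is $D^0(\kappa):={\det}_2(I-B(\kappa))$.
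\end{definition}

The kernel of $\cR$ blows up like $1/\kappa$ at the branch point $\Lambda=0$. Our use of the conservation law in forming $T_n$ has removed this singularity, leaving a term of rank one.

To see this, let $\cH$ be the Hilbert space of functions with $\|Y\|_\cH^2:=\int\nu|Y'|^2+P|Y|^2<\infty$. Compactly supported functions are dense in $\cH$, and $|Y(X)|^2\le C(1+|X|)\|Y\|_\cH^2$. As $\kappa\downarrow0$, $\Gamma_\kappa$ increases to the reproducing kernel $\Gamma_0$ of $\cH$. Each $\Gamma_\kappa(\cdot,X')$ is monotone on either side of $X'$, and
\begin{equation}\label{Gbd}
\Gamma_\kappa(X,X')\le\Gamma_0(X',X')\le C(1+|X'|).
\end{equation}
Set $e(X'):=\Gamma_0(+\infty,X')+\Gamma_0(-\infty,X')$. This is positive, since $P$ decays exponentially at $+\infty$. Let $B_0:=\nu\sqrt\rho\,\Gamma_0\sqrt\rho$, a nonnegative operator of trace class.

\begin{lemma}\label{branch}
$B(\kappa)$ is continuous on $[0,\infty)$ in Hilbert--Schmidt norm and tends to $0$ as $\kappa\to\infty$. Its value at the branch point is
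$$
B(0)=B_0+\gamma\sqrt\rho\,\langle e\sqrt\rho,\,\cdot\,\rangle,\qquad \gamma:=\tfrac12(\sqrt\nu-\nu).
$$
\end{lemma}

\begin{proof}
By \eqref{Gbd} and the decay of $\rho$, pointwise convergence of the kernels suffices. This is clear for $\kappa>0$, and as $\kappa\to\infty$ we have $\Gamma_\kappa\le1/(2\kappa\sqrt\nu)$. As $\kappa\to0$, we claim that
$$
\Gamma_\kappa(t/\kappa,X')\to\Gamma_0(\pm\infty,X')\,e^{-|t|/\sqrt\nu}\qquad\text{for }\pm t>0 .
$$
At an end where $P$ decays exponentially, $\Gamma_\kappa(\cdot,X')$ is a multiple of the Jost solution $e^{-\kappa|X|/\sqrt\nu}(1+o(1))$. This solution is continuous in $\kappa$, with error uniform for $\kappa\in[0,1]$, which gives the claim. At any other end $P$ is bounded below, and $\Gamma_\kappa\le\Gamma_0\to0$. Substituting $X''=t/\kappa$, we find that the integral in the kernel tends to $e(X')/(2+2\nu^{-1/2})$. Finally, $(1-\nu)/(2+2\nu^{-1/2})=\gamma$.
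\end{proof}

\subsubsection{Behavior at the branch point}

\begin{lemma}\label{morse}
Let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of $B_0$. Then $\mu_2<1$ and $\sgn(\mu_1-1)=\sgn h$.
\end{lemma}

\begin{proof}
We have $B_0=\iota\iota^*$, where $\iota:\cH\to L^2$ is multiplication by $\sqrt{\nu\rho}$. So the position of the $\mu_j$ relative to $1$ is determined by the form $\cQ(Y):=\|Y\|_\cH^2-\int\nu\rho|Y|^2$ of the operator $\cL:=-\nu\partial^2+P-\nu\rho$.

If $V>0$ and $\cL V\ge0$ on an open interval, the substitution $Y=V\tilde Y$ gives
\begin{equation}\label{hardy}
\cQ(Y)\ge\int\frac{\cL V}{V}|Y|^2
\end{equation}
for $Y$ compactly supported there. By density and Fatou's lemma, this extends to all $Y\in\cH$ vanishing outside the interval. Differentiating \eqref{linan}, we find
\begin{equation}\label{LZ}
(-\nu\partial^2+P)Z'=-\rho\Theta',\qquad \cL Z'=-h\rho .
\end{equation}

If $h<0$, then \eqref{hardy} with $V=Z'$ shows that $\cQ$ is positive, so $\mu_1<1$. If $h=0$, then $\cQ\ge0=\cQ(Z')$, so $\mu_1=1$. This eigenvalue is simple because $B_0$ has a positive kernel.

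If $h>0$, then $\cQ(Z')=-h\int\rho Z'<0$, so $\mu_1>1$. As $0<h<S$, there is a point where $\nu Z'=h$. The function $(\nu Z'-h)\nu Z-\nu Z'$ is negative at that point and tends to $+\infty$ at $+\infty$. It therefore vanishes at some $X_1$ with $a_1:=\nu Z'(X_1)>h$. For $V:=\nu Z'-a_1$ we compute
$$
\cL V=P\big((a_1-h)\nu Z-a_1\big).
$$
Thus $V$ and $\cL V$ both have the sign of $X-X_1$. Applying \eqref{hardy} with $|V|$ on each side of $X_1$, we see that $\cQ$ is positive on the hyperplane $Y(X_1)=0$. Hence $\mu_2<1$.
\end{proof}

\begin{proposition}\label{index}
We have $\sgn D^0(0)=-\sgn\Delta$.
\end{proposition}

\begin{proof}
As $B(0)$ is real and of trace class, $D^0(0)$ has the sign of $\det(I-B(0))$. The equation $\nu Y''=PY$ has no nontrivial bounded solution. Hence \eqref{LZ} gives $\Gamma_0(\rho\Theta')=-Z'$. With \eqref{linan}, this yields
$$
(I-B_0)(\sqrt\rho\,\Theta')=h\sqrt\rho,\qquad \int e\rho\,\Theta'=-S/\nu .
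$$
Note also that $h+\gamma S/\nu=\Delta$. If $h\ne0$, the formula for a rank-one perturbation gives
$$
\det(I-B(0))=\det(I-B_0)\Big(1+\frac{\gamma S}{\nu h}\Big)=\frac{\det(I-B_0)}{h}\,\Delta ,
$$
and $\det(I-B_0)/h<0$ by Lemma \ref{morse}. If $h=0$, let $v>0$ be the normalized first eigenfunction of $B_0$. Then
$$
\det(I-B(0))=-\gamma\,\langle v,\sqrt\rho\rangle\langle e\sqrt\rho,v\rangle\prod_{j\ge2}(1-\mu_j),
$$
and $\gamma=\nu\Delta/S$.
\end{proof}

\subsection{Proof of the instability criterion}

\begin{proof}[Proof of Theorem \ref{instab}]
For a real compact operator $T$ with $I-T$ invertible, let $\operatorname{ind}T=(-1)^N$, where $N$ counts the real eigenvalues greater than $1$ with algebraic multiplicity. This index is locally constant in the operator norm. For Hilbert--Schmidt $T$ it is the sign of ${\det}_2(I-T)$.

We claim that $\operatorname{ind}T^0(\Lambda_1)=-1$ for some $\Lambda_1>0$. In case (B) this holds for all small $\Lambda_1$, by Lemma \ref{branch}, Proposition \ref{index}, and \eqref{Delta}. In case (A) we have $T^0=\cR\rho$. Since $\rho\ge0$ is nonzero and vanishes at infinity, $\partial^2+\rho$ has a simple, isolated largest eigenvalue $\Lambda_0>0$. By the Birman--Schwinger principle, $T^0(\Lambda_1)$ has exactly one eigenvalue greater than $1$, and none equal to $1$, for $\Lambda_1$ slightly below $\Lambda_0$.

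On the other hand, $\|T^0(\Lambda)\|\le C/\Lambda$, so the index is $+1$ at a large value $\Lambda_2$. By Lemma \ref{conv}, $T_n(\Lambda_1)$ and $T_n(\Lambda_2)$ have opposite indices for large $n$. Hence $I-T_n(\Lambda)$ has a kernel for some $\Lambda\in(\Lambda_1,\Lambda_2)$, and $\lambda=\Lambda/\ell^2>0$ is an eigenvalue of \eqref{eval}.
\end{proof}

\section{Further asymptotic limits}\label{s:slow}
From now on $q<q_{CJ}$ and $K$ is small. Fix $u_1\in(u_\sharp,u_s)$ and $L\ge1$ with $u^0(-L)>u_1$. Since $0\le J\le qK|x|$ on $x\le0$, every profile satisfies $\hat u=u^0+O(K)$ in $C^1$ on bounded intervals. By Proposition \ref{profiles}(ii), every profile is strong, and
\begin{equation}\label{apriori}
\hat u'\le-a\ \text{ on }[-L,0],\qquad \hat u\ge u_1\ \text{ and }\ c\ge a\ \text{ on }x\le-L .
\end{equation}
Here and below, $a,C>0$ are independent of $E$ and $K$. We also have $c\le-a$ on $x\ge0$.

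\subsection{Transversality for small $K$}

\begin{proposition}\label{trans}
Given $M$, there is $K_0$ such that, for $K\le K_0$ and $EK\le M$, the problem
\begin{equation}\label{var}
u'=cu-j,\qquad j'=Ru+py,\qquad \nu y'+sy=j,\qquad u(0)=j(0)=0
\end{equation}
has no nontrivial bounded solution on $x\le0$. Consequently $D(0)\ne0$.
\end{proposition}

\begin{proof}
Set $\gamma_0:=s/(2\nu+1)$ and $c_-:=\max\{-c,0\}$. We first show that
\begin{equation}\label{growth}
\int_x^{x'}\Big(c_-+\frac{R}{2\gamma_0}\Big)\le C_M+\frac{\gamma_0}4(x'-x)\qquad(x\le x'\le0),
\end{equation}
where $C_M$ is independent of $E$ and $K$. By \eqref{apriori}, $c_-=0$ on $x\le-L$. Using $\hat u$ as the variable of integration, we find $\int_{-L}^0R\le CK$.

On $x\le-L$ we have $R\le CEr=-CEJ'$. The function $v:=u_N-\hat u>0$ satisfies $v'\le Cv-J$, so $v(x)\ge aJ(x+1)$. Since $p\le Ke^{-aEv}$, we obtain
$$
R(x)\le CMe^{-aEJ(x+1)}\qquad(x\le-L).
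$$
Choose $C_1$ with $CMe^{-aC_1}\le\gamma_0^2/2$. Then $R\le\gamma_0^2/2$ where $EJ(x+1)\ge C_1$. The part of $x\le-L$ where $EJ\le C_1$ contributes at most $CC_1$ to $\int R$. What remains is an interval of length at most one, on which $R\le CM$. This proves \eqref{growth}.

For a bounded solution of \eqref{var}, set $n:=(\gamma_0^2|u|^2+|j|^2)^{1/2}$ and $N:=\sup_{x\le0}e^{\gamma_0x}n(x)$. Integrating the third equation from $-\infty$ gives $|y|\le(2/s)Ne^{-\gamma_0x}$. The first two give
$$
-n'\le\Big(c_-+\frac{\gamma_0}2+\frac{R}{2\gamma_0}\Big)n+K|y|,\qquad n(0)=0 .
$$
By Gronwall's inequality and \eqref{growth}, $N\le8e^{C_M}KN/(s\gamma_0)$. So $N=0$ if $K$ is small.

Now let $(u,y)$ be an eigenfunction with $\lambda=0$, and set $j:=\nu y'+sy$. Then $(u,j,y)$ solves the differential equations in \eqref{var}, with $j=0$ on $x\ge0$. So does the translational mode. Subtracting a multiple of the latter, we may arrange $u(0)=0$. Hence $(u,y)$ is a multiple of $(\hat u',\hat y')$, whose mass is nonzero by \eqref{lop}.
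\end{proof}

\begin{corollary}\label{family}
Let $f$ be analytic, $K\le K_0$, and $0<E_0<M/K$. There is a family of profiles, analytic in $E\in[E_0,M/K]$ with values in $W^{1,\infty}$, whose Evans function $D(\lambda,E)$ is jointly analytic.
\end{corollary}

\begin{proof}
It suffices to solve \eqref{prof} on $x\le0$, with $\hat u(0)=u_i$ and $J(0)=0$. We take the unknown $u$ in the affine subspace $u(0)=u_i$ of $C^1_b(-\infty,0]$.

Although $\varphi$ is not analytic at $u_i$, the maps $(u,E)\mapsto\varphi^{(j)}(u)\in C_b$ are analytic near a profile. Indeed, since $\hat u'(0)<0$, the ratio $(u-u_i)/(\hat u-u_i)$ is uniformly close to $1$ for complex $u$ near $\hat u$. So $\Re(E/(u-u_i))$ is bounded below by a positive multiple of $1/(\hat u-u_i)$ on a complex neighborhood.

The linear problem
\begin{equation}\label{ylin}
\nu y''+sy'=k\varphi(u)y\quad(x<0),\qquad(\nu y'+sy)(0)=sq
\end{equation}
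has a unique bounded solution, which decays exponentially. At $\hat u$ this follows from the maximum principle and $p(-\infty)>0$. Nearby it follows by perturbation, with analytic dependence in an exponentially weighted space.

The profile equation $u'+g(u)-sq+\nu y'+sy=0$ is thus an analytic equation in $C_b$ for $(u,E)$. Its linearization in $u$ is the sum of $\partial-c$, invertible because $c(-\infty)>0$, and an operator that is compact because $R$ decays. By Proposition \ref{trans} the linearization is injective, hence invertible.

A profile exists at $E_0$ by Proposition \ref{profiles}(iii). By \eqref{apriori}, the profiles with $E\in[E_0,M/K]$ converge at $-\infty$ at a uniform exponential rate, so they form a compact set. The analytic implicit function theorem therefore continues this profile over the whole interval. The coefficients in \eqref{Tdef} are analytic in $E$, and hence so is $D$.
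\end{proof}

\subsection{The limit of small $K$ and $E$}
The next result is close to known ones for the inviscid limit and for step ignition \cite{RV,JY,Z}. We prove the uniform version that we need.

\begin{proposition}\label{small}
There is $E_0>0$ such that all profiles with $E\le E_0$ and $K\le E_0$ are Evans stable.
\end{proposition}

\begin{proof}
By Proposition \ref{trans}, we need only exclude an eigenfunction $(u,y)$ with $\Re\lambda\ge0$, $\lambda\ne0$. Below, $o(1)$ refers to $(E,K)\to0$, uniformly in $\lambda$. We write $g_i:=g(u_i)$ and $F:=Ru+py$.

\emph{1. Coefficients.} Let $w:=\exp\int_0^xc$. Set $\sigma:=w^{-1}\int_{-\infty}^xw$ for $x<0$, and $\sigma:=w^{-1}\int_x^\infty w$ for $x>0$. By \eqref{apriori}, $w(x)/w(x')\le Ce^{-a|x-x'|}$ when $x'$ lies between $0$ and $x$. In particular $\sigma\le C$. Also $w\to g(u^0)/g_i$ pointwise. On $x<0$ we have $\sigma'+c\sigma=1$ and $r=c\hat u'-\hat u''$. Hence
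\begin{equation}\label{ints}
\int w=\frac{u_N-u_+}{g_i}+o(1),\qquad \int\sigma r=\sigma(0^-)g_i+u_i-u_s=u_N-u_s+o(1).
\end{equation}

On $x\le-1$ we have $p=K(1+o(1))$ and $R\le CEr$, where $r\le qK$ and $\int r=sq$. On $[-1,0]$ we have $\hat y=q+o(1)$, and the measure $R|\hat u'|\,dx/(qK)$ has mass at most one and concentrates at $0$. Therefore
\begin{equation}\label{Rints}
\int R=o(1),\qquad\int_{-1}^0Rw\le\frac{qK}{g_i}(1+o(1)),\qquad\int_{-\infty}^{-1}Rw=o(K).
\end{equation}

\emph{2. Size of the eigenfunction.} Kato's inequality gives
$$
-|u|''+(c|u|)'\le|F|,\qquad-\nu|y|''-s|y|'+p|y|\le R|u| .
$$
Integrating the second yields $\|F\|_{L^1}\le2\int R|u|$. Integrating the first twice yields $|u|\le|u(0)|w+C\|F\|_{L^1}$ on $x\le0$. By \eqref{Rints}, a solution with $u(0)=0$ is therefore trivial. Normalizing $u(0)=1$, we get
\begin{equation}\label{Ru}
\|F\|_{L^1}\le CK,\qquad\int_{-1}^0R|u|\le\frac{qK}{g_i}(1+o(1)),\qquad\int_{-\infty}^{-1}R|u|=o(K).
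\end{equation}

Let $\Gamma(x,x')\ge0$ be the Green function of $-\nu\partial_x^2-s\partial_x+p$ that decays in $x$. Then $|y(x)|\le\int\Gamma(x,x')R|u|\,dx'$. We have $\int p\Gamma\,dx=1$, and $\Gamma$ is proportional to $\hat y(x)$ for $x<x'$. Comparison with $p=0$ gives $\Gamma\le1/s$, and $\Gamma\le s^{-1}e^{-s(x-x')/\nu}$ for $x>x'$, the last bound being zero if $\nu=0$. So $\Phi(x'):=\int(1+s\sigma)\Gamma\,dx$ is at most $C/K$ on $x'\le0$. On $[-1,0]$, \eqref{ints} gives
$$
\Phi(x')\le\frac{1+o(1)}{sqK}\int(1+s\sigma)r+C=\frac{q+u_N-u_s+o(1)}{qK}.
$$
With \eqref{Ru}, this yields
\begin{equation}\label{ybd}
\int(1+s\sigma)|y|\le\frac{q+u_N-u_s}{g_i}+o(1).
\end{equation}

\emph{3. An adjoint identity.} Let $\psi$ solve $(w\psi')'=\lambda w\psi$ on $x\ne0$, with $\psi(0)=1$, $|\psi|\le1$, and $w\psi'\to0$ at $\pm\infty$. It is obtained as a limit of solutions with Neumann conditions at $x=\pm n$, which satisfy $|\psi|\le1$ by Kato's inequality. Then $|\psi'|\le|\lambda|\sigma$, and
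$$
\psi'(0^-)-\psi'(0^+)=\lambda\int w\psi=\int w\big(|\psi'|^2+\lambda|\psi|^2\big).
$$
Since $\Re\lambda\ge0$ and $\psi(0)=1$, the last integral has modulus at least $a\min\{|\lambda|,1\}$. Testing each equation of \eqref{eval} with $\psi$ gives
\begin{equation}\label{adj}
\lambda\int w\psi=\int\psi F=-\lambda\int\psi y-\int\psi'(sy+\nu y').
\end{equation}

The first equality and \eqref{Ru} imply $|\lambda|\le CK$. Hence $\int w\psi=\int w+o(1)$. Also, $\nu y''+sy'=\lambda y+F$ gives $\|y'\|_{L^1}\le CK$. Dividing \eqref{adj} by $\lambda$ and using \eqref{ints} and \eqref{ybd}, we obtain
$$u_N-u_+\le q+u_N-u_s+o(1).$$
This contradicts \eqref{lop}.
\end{proof}

\section{Bifurcation to galloping waves}\label{s:hopf}
Take $\eta>0$ so small that the $\eta$-neighborhood of $I_\nu$ lies below $u_N$. The last condition of Theorem \ref{instab}(i) then holds whenever $K\le1$. Let $M$ be given by that theorem, and $E_0$ by Proposition \ref{small}. Choose $K_0<\min\{1,E_0,M/E_0\}$ as in Proposition \ref{trans}. For $K\le K_0$, the family of Corollary \ref{family} is Evans stable at $E_0$, is unstable at $M/K$, and has $D(0,E)\ne0$ throughout.

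\subsection{The first loss of stability}

\begin{proof}[Proof of Theorem \ref{hopf}(i)]
By Proposition \ref{evprops}, Evans stability and instability are both open conditions in $E$. Let $E_*$ be the supremum of those $E$ for which all but finitely many values in $[E_0,E]$ are Evans stable. Then $E_0<E_*<M/K$, and $D(\cdot,E_*)$ has no zero with $\Re\lambda>0$.

Choose a thin rectangle, symmetric about both axes, that contains all imaginary zeros of $D(\cdot,E_*)$ and has no zero on its boundary. For $E$ near $E_*$, let $\lambda_j(E)$ be the zeros of $D(\cdot,E)$ inside it. The symmetric function $\prod_{j,l}(\lambda_j+\lambda_l)$ is analytic in $E$. It is nonzero at Evans stable values, which accumulate at $E_*$. It vanishes whenever there is an imaginary zero, since zeros occur in conjugate pairs. So there are no imaginary zeros for $E\ne E_*$ close to $E_*$.

The number of zeros with $\Re\lambda>0$ is thus constant on each side of $E_*$. It is zero on the left, and positive on the right by the definition of $E_*$. Hence at least one zero enters $\Re\lambda>0$ through a point $i\omega_*$. Since $D(0,E_*)\ne0$, we may take $\omega_*>0$.
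\end{proof}

\subsection{Winding numbers and periodic solutions}

\begin{proof}[Proof of Theorem \ref{hopf}(ii)]
Let $\Omega$ be a small rectangle $|\omega-\omega_*|\le\delta_1$, $|E-E_*|\le\delta_2$, with $\delta_2\ll\delta_1$. By part (i), none of the functions $D(in\omega,E)$, $n\ge1$, vanishes on $\partial\Omega$. Only finitely many vanish in $\Omega$.

For these $n$, apply the argument principle on the faces of a small box with $\Re\lambda\ge0$ and $(\Im\lambda/n,E)\in\Omega$. With a suitable orientation of $\partial\Omega$, independent of $n$, the winding number $w_n$ of $D(in\omega,E)$ equals the number of zeros entering $\Re\lambda>0$ through $in\omega_*$ as $E$ passes $E_*$. No zeros leave. Thus
\begin{equation}\label{wind}
w_n\ge0\ \text{ for all }n\ge1,\qquad w_1>0 .
\end{equation}

We seek perturbations $(u,y)$ of the profile that are $2\pi$-periodic in $\tau=\omega t$, with components in the Banach algebra $\cX:=H^1(S^1;H^1_\alpha)$ of real functions. Consider
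\begin{equation}\label{per}
\begin{aligned}
A_1(\omega\partial_\tau)u&=\chi u+py+H-\big(f(\hat u+u)-f(\hat u)-f'(\hat u)u\big)_x-b\int(u+y)\,dx,\\
A_2(\omega\partial_\tau)y&=-H,\qquad\quad H:=k\big(\varphi(\hat u+u)-\varphi(\hat u)\big)(\hat y+y).
\end{aligned}
\end{equation}
Adding and integrating gives $(\omega\partial_\tau+1)\int(u+y)\,dx=0$. So a periodic solution has zero mass, and $(\hat u+u,\hat y+y)$ solves \eqref{majda} in the moving frame.

Applied to each Fourier mode, Lemma \ref{coercive} shows that
$$A_2(\omega\partial_\tau)^{-1}:\cX\to\cX,\qquad A_1(\omega\partial_\tau)^{-1}:H^1(S^1;L^2_\alpha)\to\cX$$
are uniformly bounded, and strongly continuous in $(\omega,E)\in\Omega$. For small $u$ we solve the second equation of \eqref{per} for $y$ by a Neumann series. The first equation then becomes
\begin{equation}\label{fp}
\big(I-T(\omega\partial_\tau,E)\big)u=\mathcal N(u,\omega,E).
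\end{equation}
Here $\mathcal N$ is jointly continuous and commutes with shifts in $\tau$. It vanishes at $u=0$ and has Lipschitz constant $O(\eps)$ on $\|u\|_\cX\le\eps$.

For $n=0$ and for all large $|n|$, the operator $I-T(in\omega,E)$ has a uniformly bounded inverse on $H^1_\alpha$. For the remaining $n\ge1$, let $V_n$ be the generalized kernel of $I-T(in\omega_*,E_*)$, which is finite-dimensional. If $\Omega$ is small, the contraction principle solves the components of \eqref{fp} in the complementary spectral subspaces. This leaves a continuous equation on $\bigoplus V_n$, equivariant under shifts in $\tau$, of the form
$$
\bigoplus_n\mathcal A_n(\omega,E)v_n+O(|v|^2)=0 .
$$
Here $\mathcal A_n$ is the Schur complement of $I-T(in\omega,E)$ on $V_n$. Its determinant differs from $D(in\omega,E)$ by a continuous nonvanishing factor on $\Omega$, and so has winding number $w_n$.

By \eqref{wind} and Lemma \ref{degree}, there is a solution with $(\omega,E)\in\Omega$ and $|v|=\eps$ for every small $\eps$. It has a nonzero Fourier mode with $n\ge1$, so it is not stationary. Letting $\Omega$ shrink and $\eps\to0$ completes the proof.
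\end{proof}

\appendix
\section{Existence and shape of profiles}\label{s:exist}

\begin{proof}[Proof of Proposition \ref{profiles}]
(i) The maximum principle for $\nu\hat y''+s\hat y'=p\hat y$, or direct integration if $\nu=0$, gives $0<\hat y\le q$. Integrating this equation for $\hat y'$ from $-\infty$ gives $\hat y'\ge0$. The claims on $J$ follow from \eqref{prof}.

Since $\hat u''-c\hat u'=-r\le0$, the function $\hat u'\exp(-\int_0^xc)$ is nonincreasing. So $\hat u$ is unimodal and, as $u_+<u_i<u_-$, crosses $u_i$ exactly once. We place the crossing at $x=0$. Then $J=0$ on $x\ge0$, and comparison in $\hat u'\ge-g(\hat u)$ gives $\hat u\le u^0$ on $x\le0$.

(ii) Wherever $\hat u=u_1$ we have $\hat u'<sq-g(u_1)<0$.

(iii) Choose $u_1$ with $\max\{u_i,u_w\}<u_1<\min\{u_2,u_s\}$, and define $L$ by $u^0(-L)=u_2$. Let $\mathcal C$ be the closed convex set of continuous functions on $x\le0$ with $u_i\le u\le u^0$, and with $u\ge u_1$ on $x\le-L$. We give it the topology of locally uniform convergence.

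For $u\in\mathcal C$, problem \eqref{ylin} has a unique bounded solution. It lies in $(0,q]$, is nondecreasing, and decays exponentially, uniformly on $\mathcal C$. The function $J:=sq-\nu y'-sy=\int_x^0k\varphi(u)y$ takes values in $[0,sq)$, and $J\le q\delta L$ on $[-L,0]$.

Let $\tilde u$ solve $\tilde u'=J-g(\tilde u)$ with $\tilde u(0)=u_i$. Then $\tilde u\le u^0$. For $\delta$ small, $\tilde u$ is decreasing on $[-L,0]$ and $\tilde u(-L)>u_1$. As in (ii), it follows that $\tilde u\in\mathcal C$. The map $u\mapsto\tilde u$ is continuous and has equicontinuous range, so it has a fixed point by the Schauder--Tychonoff theorem. Since $J\to sq$ at $-\infty$ and $u\ge u_1>u_w$ there, the fixed point tends to $u_s$. Continuing it to $x>0$ with $J=0$ gives a strong profile.
\end{proof}

\section{An equivariant degree lemma}
The following is a special case of the degree computation behind the Hopf theorems of \cite{AY,I}.

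\begin{lemma}\label{degree}
Let $V=V_1\oplus\dots\oplus V_N$ be a finite-dimensional complex space, on which $\tau\in S^1$ acts by $e^{in\tau}$ on $V_n$. Let $\Omega$ be a closed topological disc. Let $\Psi(z,v)\in V$ be continuous and equivariant in $v$, for $z\in\Omega$ and $v$ small, with
$$\Psi(z,v)=\bigoplus_n\mathcal A_n(z)v_n+o(|v|)$$
uniformly in $z$, where the matrices $\mathcal A_n$ are continuous. Suppose that the functions $\det\mathcal A_n$ do not vanish on $\partial\Omega$, and that their winding numbers $w_n$ are nonnegative and not all zero. Then for every small $\eps>0$, $\Psi$ has a zero with $|v|=\eps$.
\end{lemma}

\begin{proof}
Identify $\Omega$ with the unit disc in $\CC$, and $V$ with $\CC^d$, the $j$th coordinate having weight $n_j$. For $\xi\in S^{2d-1}$, substitute for $v$ the vector $(\xi_j^{n_j})_j$, rescaled to length $\eps$. By equivariance, $\Psi$ becomes a section of the rank $d$ bundle $\bigoplus_j\mathcal O(n_j)$ over $\Omega\times\CC P^{d-1}$. For small $\eps$ this section does not vanish on the boundary.

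Loops in $GL(V_n)$ are classified by the winding number of the determinant. So on the boundary our section is homotopic, through nonvanishing sections, to
$$
\big((z-z_j)^{m_j}\xi_j^{n_j}\big)_{j=1}^d ,
$$
where $m_j\ge0$, $\sum_{n_j=n}m_j=w_n$, and the $z_j$ are distinct interior points. The latter section is holomorphic. Its zeros are the isolated points $(z_j,[e_j])$ with $m_j>0$, where $e_j$ is the $j$th basis vector. There is at least one, and each has positive local degree. The relative Euler number is therefore positive, so $\Psi$ vanishes somewhere.
\end{proof}

\end{document}
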